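\documentclass{llncs}

\usepackage{amssymb,amsmath}

\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\newcommand{\e}[1]{\mathbb{E}\left[#1 \right]}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}

\DeclareMathOperator{\conv}{conv}

\title{A Reflection Proof of the Bound on the Continuity Modulus of Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bousquet, Koltchinskii and Panchenko bounded the Gaussian continuity modulus of
a convex hull by the modulus and the covering numbers of the base class. We
derive their theorem, with the same constants, from one pointwise inequality.
The proof needs no Gaussian comparison theorem: it rests on the fact that the
mirror image of a standard normal vector is standard normal. We also show that
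both constants are optimal. As a complement, we remove by an elementary
argument the extra logarithm that the theorem leaves for classes with
polynomial covering numbers.
\end{abstract}

\section{Introduction}

Methods that combine classifiers search the convex hull of a base class, so one
would like to read off the complexity of the hull from that of the class. For
metric entropy, this problem was studied by Dudley \cite{dudley87}, Ball and
Pajor \cite{bp90}, and Carl, Kyrezi and Pajor \cite{ckp99}, among others.

Bousquet, Koltchinskii and Panchenko \cite{bkp02} treated instead the continuity
modulus of the isonormal process. Their main result, Theorem \ref{th:mod} below,
yields generalization bounds and entropy bounds for convex hulls. It also
implies that convex hulls of uniform Donsker classes are uniform Donsker (see
\cite{dudley14}). The only proof we know of is the original one. It projects
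the hull on the span of a net and on the orthogonal complement, estimates the
modulus of each image, and returns from the projected process to the original
one by Slepian's lemma.

Our purpose is to give a proof that uses only the triangle inequality, the
Cauchy--Schwarz inequality and one change of sign. We leave the class in place
and reflect the Gaussian vector. The projected classes and the comparison
theorem both disappear, and what remains is an inequality that holds for every
realization of the vector. Two ingredients are borrowed. The use of the span of
a net, together with the subtraction of a nearby net point, comes from
\cite{bkp02}. Writing a vector as the midpoint of two identically distributed
vectors is the classical device behind L\'evy's inequalities
\cite[Chapter 2]{lt91} and Minkowski symmetrization.

The proof is contained in Section \ref{sec:result}. Section \ref{sec:poly},
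which is not needed for it, takes up a point left open in \cite{bkp02}: to
obtain the correct rate for classes with polynomial covering numbers simply, and
without entropy bounds for convex hulls.

\section{Continuity Modulus on Convex Hulls}

Throughout, $\F$ is a non-empty subset of a real Hilbert space $\H$, and $W$ is
the isonormal process on $\H$, that is, the centered Gaussian process with
covariance $\e{W(h)W(h')}=\inner{h,h'}$. Its continuity modulus on $\F$ is
\[
\omega(\F,\delta):=\e{\sup_{f,g\in\F,\ \norm{f-g}\leq\delta}\abs{W(f)-W(g)}}\,.
\]
As usual \cite{lt91}, the expected supremum of an infinite family means the
supremum of the expected maxima of its finite subfamilies. An $\eps$-net is a
subset of $\F$ that contains a point within distance $\eps$ of each element of
$\F$. We write $\F_\eps$ for a smallest one and $N(\F,\eps)$ for its
cardinality.

On a finite-dimensional subspace of $\H$, identified with $\R^n$, the process
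$W$ has the law of $h\mapsto\inner{X,h}$, where $X$ is a standard normal vector
in $\R^n$.

\subsection{Main Result}\label{sec:result}

\begin{theorem}[Bousquet, Koltchinskii and Panchenko]\label{th:mod}
For every $\delta\geq0$,
\[
\omega(\conv(\F),\delta)\leq\inf_{\eps>0}
\left(2\omega(\F,\eps)+\delta\sqrt{N(\F,\eps)}\right)\,.
\]
\end{theorem}

\begin{proof}
Fix $\eps$ with $N:=N(\F,\eps)<\infty$. Finitely many points of $\conv(\F)$
involve only finitely many elements of $\F$. Keeping just these and the net
$\F_\eps$, we may assume that $\F$ is a finite subset of $\R^n$ and that
$W(h)=\inner{X,h}$. The seminorm
\[
M(x):=\max_{f,g\in\F,\ \norm{f-g}\leq\eps}\abs{\inner{x,f-g}}
\]
then satisfies $\e{M(X)}=\omega(\F,\eps)$.

Write $X=Y+Z$, with $Z$ in the span of $\F_\eps$ and $Y$ orthogonal to it. Each
$f\in\F$ is within $\eps$ of some $f'\in\F_\eps$, so
$\abs{\inner{Y,f}}=\abs{\inner{Y,f-f'}}\leq M(Y)$. This bound passes to convex
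combinations. Hence, for $f,g\in\conv(\F)$ with $\norm{f-g}\leq\delta$,
\begin{equation}\label{eq:key}
\abs{\inner{X,f-g}}\;\leq\;2M(Y)+\delta\norm{Z}
\;\leq\;M(Y+Z)+M(Y-Z)+\delta\norm{Z}\,.
\end{equation}
Both $Y+Z=X$ and its mirror image $Y-Z$ are standard normal. Also
$\e{\norm{Z}^2}$ is the dimension of the span, which is at most $N$. So the
right-hand side of (\ref{eq:key}), which does not depend on $f,g$, has
expectation at most $2\omega(\F,\eps)+\delta\sqrt{N}$.
\qed
\end{proof}

Since (\ref{eq:key}) is pointwise, it controls higher moments as well: one takes
$L_p$ norms in place of expectations. The law of $X$ enters only through its
invariance under one reflection and the value of $\e{\norm{Z}^2}$. The bound
therefore holds, with the same proof, for every rotation invariant vector in
$\R^n$ with identity covariance.

Note also that the theorem does not depend on our convention for suprema. For a
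separable version of $W$ on $\conv(\F)$, the supremum over pairs at distance at
most $\delta$ is dominated by a supremum over countably many pairs at distance
at most $\delta+\eta$. It then suffices to let $\eta\to0$ for each fixed $\eps$.

\subsection{Examples}

Suppose that $a$ and $b$ are constants such that
\[
\omega(\conv(\F),\delta)\leq a\,\omega(\F,\eps)+b\,\delta\sqrt{N(\F,\eps)}
\]
for all $\F$, $\eps$ and $\delta$. Two examples, built on the canonical basis
$e_1,\ldots,e_n$ of $\R^n$, show that the values $a=2$ and $b=1$ cannot be
lowered.

\begin{example}
The class $\F=\{0,e_1,\ldots,e_n\}$ forces $a\geq2$.
\end{example}
\begin{proof}
Here $N(\F,1)=1$ and $\omega(\F,1)=\e{\max_i\abs{X_i}}$, while
\[
\omega(\conv(\F),\sqrt2)\geq\e{\max_iX_i-\min_iX_i}=2\,\e{\max_iX_i}\,.
\]
As $n\to\infty$, both $\e{\max_iX_i}$ and $\e{\max_i\abs{X_i}}$ are equivalent
to $\sqrt{2\log n}$.
\qed
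\end{proof}

\begin{example}
The class $\F=\{e_1,\ldots,e_n\}$ forces $b\geq1$.
\end{example}
\begin{proof}
Here $N(\F,1)=n$ and $\omega(\F,1)=0$. Take $\delta=1/n$. If $h$ has coordinate
sum zero and $\norm{h}\leq\delta$, then adding $h$ to the barycenter of $\F$
gives a point of $\conv(\F)$. Thus $\omega(\conv(\F),\delta)$ is at least
$\delta$ times the expected norm of a standard normal vector in $\R^{n-1}$.
This expected norm is equivalent to $\sqrt n$.
\qed
\end{proof}

\section{Polynomial Covering Numbers}\label{sec:poly}

\subsection{Results}

When $N(\F,\eps)$ grows like $\eps^{-V}$, Theorem \ref{th:mod} gives the rate
$\delta^{2/(2+V)}$ only up to a logarithmic factor. It is known that this factor
can be removed by inserting the entropy bound of \cite{bp90} in Dudley's
integral. We obtain the rate directly, again by splitting $X$ into a part that
is uniformly small on the class and a part of small norm.

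\begin{theorem}\label{th:poly}
Let $A,V>0$ and assume that $N(\F,\eps)\leq(A/\eps)^V$ for $0<\eps\leq A$. Then,
for $0<\delta\leq A$,
\[
\omega(\conv(\F),\delta)\leq19\sqrt{1+V}\,A^{V/(2+V)}\,\delta^{2/(2+V)}\,.
\]
\end{theorem}

The new point is that the subspace containing $Z$ is allowed to depend on $X$.

\begin{lemma}\label{le:select}
Let $v_1,\ldots,v_p\in\R^n$ and $t_1,\ldots,t_p\geq0$. There is a random vector
$Z$, a function of $X$, such that
\[
\abs{\inner{X-Z,v_j}}\leq t_j\norm{v_j}\ \mbox{ for all } j\,,
\qquad\mbox{and}\qquad
\e{\norm{Z}^2}\leq12\sum_{j=1}^pe^{-t_j^2/8}\,.
\]
\end{lemma}

We construct $Z$ by penalized least squares, as in the model selection theory of
Birg\'e and Massart \cite{bm01}. That the residual of such a fit has small
correlation with each $v_j$ is familiar in sparse regression \cite{zz12}. Sums
of the same form govern the partial coloring lemma of Lovett and Meka
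\cite{lm15}. The chaining with growing thresholds used below is standard in
small ball estimates, where it is combined with \v{S}id\'ak's inequality (see
for instance \cite[Lemma 4.5]{li26}). That route, followed by Gaussian
concentration, would give the same rate; Lemma \ref{le:select} replaces both
tools. For the hull of a finite set, Bellec \cite{bellec17} obtained sharp local
bounds by Maurey's method.

\subsection{Additional Proofs}

\noindent{\em Proof of Lemma \ref{le:select}.}
For $J\subset\{1,\ldots,p\}$, let $\Pi_J$ be the orthogonal projection on the
span of $\{v_j:j\in J\}$, and put $c(J)=\sum_{j\in J}t_j^2$. Let $\hat J$
minimize
\[
\norm{X-\Pi_JX}^2+c(J)\,,
\]
with ties broken in a fixed order, and set $Z=\Pi_{\hat J}X$. If $v_j\neq0$,
adding $j$ to $\hat J$ lowers the first term by at least
$\inner{X-Z,v_j}^2/\norm{v_j}^2$ and raises the second by at most $t_j^2$. The
first claim follows by minimality.

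Comparing $\hat J$ with the empty set gives
$c(\hat J)\leq\norm{X}^2-\norm{X-Z}^2=\norm{Z}^2$, so that
$\norm{Z}^2\leq2\norm{Z}^2-c(\hat J)$. Since $\e{e^{\xi^2/4}}=\sqrt2$ for a
standard normal variable $\xi$, and $\Pi_J$ has rank at most $\abs{J}$,
\[
\e{e^{\norm{Z}^2/8}}\leq\sum_Je^{-c(J)/8}\,\e{e^{\norm{\Pi_JX}^2/4}}
\leq\prod_{j=1}^p\left(1+\sqrt2\,e^{-t_j^2/8}\right)\,.
\]
Jensen's inequality, $\log(1+u)\leq u$ and $8\sqrt2<12$ give the second claim.
\qed

\medskip
\noindent{\em Proof of Theorem \ref{th:poly}.}
It suffices to bound $\omega(\conv(S),\delta)$ for a finite $S\subset\F$. Put
\[
\eps=A^{V/(2+V)}\delta^{2/(2+V)}\leq A\,,\qquad m=(A/\eps)^V\,,
\]
so that $\delta\sqrt m=\eps$. Choose an integer $K\geq1$ with
$\abs{S}\leq2^{KV}m$. Let $T_k=\F_{2^{-k}\eps}$ for $0\leq k<K$, and $T_K=S$.
Then $\abs{T_k}\leq2^{kV}m$ for all $k$. For $k\geq1$, each $f\in T_k$ is within
$2^{1-k}\eps$ of a point $\pi_k(f)\in T_{k-1}$.

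We work in the span of these finite sets. Apply Lemma \ref{le:select} to the
points of $T_0$, with threshold $0$, and to the vectors $f-\pi_k(f)$ for
$f\in T_k$ and $1\leq k\leq K$, with threshold $\tau_k=\sqrt{8k(1+V)\log2}$. This
gives
\[
\e{\norm{Z}^2}\leq12\sum_{k\geq0}2^{kV}m\,2^{-k(1+V)}=24m\,.
\]
Every $f\in S$ is the sum of a point of $T_0$ and of one vector from each level
$k=1,\ldots,K$. Therefore
\[
\abs{\inner{X-Z,f}}\leq\eps\sum_{k\geq1}2^{1-k}\tau_k\leq7\sqrt{1+V}\,\eps\,,
\]
where we used $\sum_{k\geq1}2^{1-k}\sqrt k\leq\sqrt8$ (by Cauchy--Schwarz) and
$8\sqrt{\log2}<7$. The same bound holds on $\conv(S)$. As in the first step of
(\ref{eq:key}), we conclude that
\[
\omega(\conv(S),\delta)\leq14\sqrt{1+V}\,\eps+\delta\sqrt{24m}
\leq19\sqrt{1+V}\,\eps\,.
\]
\qed

\begin{thebibliography}{10}

\bibitem{bp90}
K.~Ball and A.~Pajor.
\newblock The entropy of convex bodies with ``few'' extreme points.
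\newblock {\em London Math. Soc. Lecture Note Ser.} 158, pages 25--32, 1990.

\bibitem{bellec17}
P.~C.~Bellec.
\newblock Localized Gaussian width of $M$-convex hulls with applications to
Lasso and convex aggregation.
\newblock arXiv:1705.10696, 2017.

\bibitem{bm01}
L.~Birg\'e and P.~Massart.
\newblock Gaussian model selection.
\newblock {\em Journal of the European Mathematical Society}, 3, pages
203--268, 2001.

\bibitem{bkp02}
O.~Bousquet, V.~Koltchinskii and D.~Panchenko.
\newblock Some local measures of complexity of convex hulls and generalization
bounds.
\newblock In {\em Computational Learning Theory (COLT 2002)}, Springer, 2002.
arXiv:math/0405340.

\bibitem{ckp99}
B.~Carl, I.~Kyrezi and A.~Pajor.
\newblock Metric entropy of convex hulls in Banach spaces.
\newblock {\em Journal of the London Mathematical Society}, 60, pages 871--896,
1999.

\bibitem{dudley87}
R.~M.~Dudley.
\newblock Universal Donsker classes and metric entropy.
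\newblock {\em Annals of Probability}, 15, pages 1306--1326, 1987.

\bibitem{dudley14}
R.~M.~Dudley.
\newblock Uniform Central Limit Theorems, second edition.
\newblock Cambridge University Press, 2014.

\bibitem{lt91}
M.~Ledoux and M.~Talagrand.
\newblock Probability in Banach Spaces.
\newblock Springer-Verlag, 1991.

\bibitem{li26}
Y.~Li.
\newblock Optimal embeddings of constant-dimensional subspaces of $L^p$ into
$\ell_p^N$.
\newblock arXiv:2607.11747, 2026.

\bibitem{lm15}
S.~Lovett and R.~Meka.
\newblock Constructive discrepancy minimization by walking on the edges.
\newblock {\em SIAM Journal on Computing}, 44, pages 1573--1582, 2015.

\bibitem{zz12}
C.-H.~Zhang and T.~Zhang.
\newblock A general theory of concave regularization for high-dimensional
sparse estimation problems.
\newblock {\em Statistical Science}, 27, pages 576--593, 2012. arXiv:1108.4988.

\end{thebibliography}
\end{document}
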